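\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{A characterization of bilinear radial Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a radial symbol $m(|\xi|^2+|\eta|^2)$ to be a bilinear multiplier from $L^p(\R^n)\times L^q(\R^n)$ to $L^r(\R^n)$, $n\ge2$. It involves only the size of the one-dimensional Fourier transforms of the dyadic pieces of $m$. In the plane the characterization holds when $2/p+1/q<3/4$ and $1/p+2/q<3/4$, and this region is optimal up to its boundary. In higher dimensions it holds in a region determined by the bounds for Stein's square function. For compactly supported symbols the same condition characterizes the boundedness of the maximal operator. We also find the optimal Sobolev smoothness for all $2\le p,q<\infty$ in the plane, and the exact logarithmic threshold for bilinear Bochner-Riesz means of critical order.
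\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\sigma$ on $\R^n\times\R^n$ is called a bilinear $(p,q,r)$ multiplier if the operator
$$
(f,g)\mapsto\int_{\R^{2n}}\sigma(\xi,\eta)\wh f(\xi)\wh g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta,
$$
acting on Schwartz functions, is bounded from $L^p(\R^n)\times L^q(\R^n)$ to $L^r(\R^n)$. Throughout, $1/r=1/p+1/q$ and $r'$ is the exponent dual to $r$. Symbols with Mihlin type estimates are multipliers by \cite{CM}, \cite{KS} and \cite{GT}. For $(p,q,r)=(2,2,1)$, Grafakos, He and Honz\'\i k \cite{GHH} showed that the critical number of derivatives is $n/2$.

This paper is about radial symbols $\sigma(\xi,\eta)=m(|\xi|^2+|\eta|^2)$, and we write $T_m$ for the corresponding operator. Fix a nonnegative $\varphi\in C_c^\infty((1/4,4))$ with $\sum_{k\in\Z}\varphi(4^{-k}\lambda)=1$ for $\lambda>0$, and put
$$m_k(\lambda)=\varphi(\lambda)\,m(4^k\lambda).$$
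Honz\'\i k and Male\v cek found that radial symbols need much less smoothness than general ones. In terms of $m$, their result reads as follows.

\begin{theorem}[\cite{HM}]\label{HM}
If $\sup_k\|m_k\|_{L^2_s(\R)}<\infty$ for some $s>1/2$, then $T_m$ is bounded from $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$.
\end{theorem}

They left open the problem of finding optimal results for other exponents. In the linear theory the optimal results are characterizations. Garrig\'os and Seeger \cite{GS} characterized radial multipliers acting on radial functions, and Heo, Nazarov and Seeger \cite{HNS} characterized the radial multipliers of $L^p(\R^n)$ for $n\ge4$ and $1<p<2(n-1)/(n+1)$. Our goal is a bilinear theorem of this kind. We know of no earlier one.

The range of exponents will depend on Stein's square function
$$
G^\alpha f(x)=\Big(\int_0^\infty\Big|\frac{|D|^2}{\lambda}\Big(1-\frac{|D|^2}{\lambda}\Big)_+^{\alpha-1}f(x)\Big|^2\,\frac{d\lambda}{\lambda}\Big)^{1/2},
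$$
where $b(D)$ is the linear multiplier operator with symbol $b$. From now on $n\ge2$, and $p_0\in[\frac{2n}{n-1},4]$ is any number such that
\begin{equation}\label{stein}
\|G^\alpha f\|_p\le C_{p,\alpha}\|f\|_p\qquad\text{for } p_0\le p<\infty,\quad \alpha>n\big(\tfrac12-\tfrac1p\big).
\end{equation}
\emph{One may always take $p_0=2(n+2)/n$.} This is due to Carbery \cite{Car} for $n=2$ and to Lee, Rogers and Seeger \cite{LRS} for $n\ge3$. Smaller values are known for $n\ge3$, see \cite{GOW}. The conjectured value is $2n/(n-1)$, and in the plane it coincides with Carbery's $p_0=4$.

Let $I_0=[-1,1]$ and $I_j=\{t\in\R:2^{j-1}<|t|\le2^j\}$ for $j\ge1$. Define
$$
[m]_r=\sup_{k\in\Z}\Big(\sum_{j\ge0}2^{jn}\sup_{t\in I_j}|\wh{m_k}(t)|^{r'}\Big)^{1/r'}.
$$
The following is our main theorem.

\begin{theorem}\label{Main}
Let $2<p,q<\infty$ satisfy
\begin{equation}\label{range}
\max\Big\{\frac2p+\frac1q,\ \frac1p+\frac2q\Big\}<\frac3{p_0},
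\end{equation}
and let $m\in L^\infty(0,\infty)$. Then $T_m$ is bounded from $L^p(\R^n)\times L^q(\R^n)$ to $L^r(\R^n)$ if and only if $[m]_r<\infty$, and
\begin{equation}\label{equiv}
C^{-1}[m]_r\le\|T_m\|_{L^p\times L^q\to L^r}\le C\,[m]_r .
\end{equation}
The upper bound in \eqref{equiv} fails whenever the left side of \eqref{range} is greater than $\frac{3(n-1)}{2n}$.
\end{theorem}

Thus in the plane the region \eqref{range} is optimal up to its boundary. For $n\ge4$ it contains all finite $p,q$ with $r\ge2$.

For compactly supported symbols it is enough to test the operator at a single point, and the maximal operator is bounded as soon as $T_m$ is. For the linear maximal operator see Kim \cite{Kim}.

\begin{theorem}\label{Compact}
Let $p,q$ be as in Theorem \ref{Main}, and let $m$ be bounded and compactly supported in $(0,\infty)$. The following are equivalent, the inequalities being required for all Schwartz functions $f,g$.
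\begin{enumerate}
\item[(a)] $\|T_m(f,g)\|_r\le C\|f\|_p\|g\|_q$.
\item[(b)] $|T_m(f,g)(0)|\le C\|f\|_p\|g\|_q$.
\item[(c)] $\sum_{j\ge0}2^{jn}\sup_{I_j}|\wh m|^{r'}<\infty$.
\item[(d)] $\|\sup_{\tau>0}|T_{m(\tau\cdot)}(f,g)|\,\|_r\le C\|f\|_p\|g\|_q$.
\end{enumerate}
\end{theorem}

The same decomposition gives the sharp extension of Theorem \ref{HM}, in a larger range of exponents.

\begin{theorem}\label{Sobolev}
Let $2\le p,q<\infty$. If $n\ge3$, assume also that $1/r\le1/2+1/p_0$. Then
$$
\|T_m\|_{L^p\times L^q\to L^r}\le C\sup_k\|m_k\|_{L^2_s(\R)}\qquad\text{for } s>\max\Big\{\frac12,\frac n{r'}\Big\},
$$
and this inequality is false for $s<\max\{1/2,n/r'\}$.
\end{theorem}

The extra assumption can be met whenever $r\ge(n+2)/(n+1)$. For compactly supported $m$, with both $p$ and $q$ in the range of the square function estimate, the sufficiency follows from the work of Choudhary, Jotsaroop, Shrivastava and Shuin \cite{CJSS}.

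Our last theorem concerns the bilinear Bochner-Riesz means of \cite{BGSY}, with the logarithmic factor considered in \cite{HM}.

\begin{theorem}\label{BR}
Let $p,q$ be as in Theorem \ref{Main}, $\alpha>0$ and $\gamma\in\R$. Put
$$m(\lambda)=(1-\lambda)^\alpha\big(1-\log(1-\lambda)\big)^{-\gamma}$$
for $\lambda<1$, and $m(\lambda)=0$ otherwise. Then $T_m$ is bounded from $L^p\times L^q$ to $L^r$ if and only if
$$\alpha>\frac n{r'}-1,\qquad\text{or}\qquad\alpha=\frac n{r'}-1\ \text{ and }\ \gamma>\frac1{r'}.$$
The same is true of the maximal operator $\sup_{\tau>0}|T_{m(\tau\cdot)}|$.
\end{theorem}

The point here is the critical order. For $\gamma=0$ and $p,q\ge p_0$, the sufficiency of $\alpha>n/r'-1$ is due to Jeong, Lee and Vargas \cite{JLV}, who brought Stein's square function into the bilinear problem. For the maximal operator it is due to Jotsaroop and Shrivastava \cite{JS}.

We start, as in \cite{HM}, from a Fourier expansion of $m$, which writes $T_m(f,g)$ as an average of products of two Schr\"odinger waves. A characterization leaves no room for a loss in any summation. We therefore prove a square function estimate that is summable over all time scales; related endpoint estimates appear in \cite{LRS}. Its proof combines Tao's idea of removing an $\eps$-loss by passing to sparse families of balls \cite{Tao} with the weak orthogonality of spherical waves that underlies \cite{HNS}. The summation over frequency scales follows the scheme of Rogers and Seeger \cite{RS}, with an inequality of Garsia \cite{Gar} in place of the sharp maximal function.

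We do not decide what happens on the boundary of the region \eqref{range}, and we prove no upper bounds when $p<2$ or $q<2$.

\section{Definitions and lemmas}

We write $\cM$ for the Hardy-Littlewood maximal operator, $\ell(Q)$ for the side of a cube $Q$, and $E_\nu$ for averaging over the dyadic cubes of side $2^{-\nu}$. Put $w_\nu(x)=2^{\nu n}(1+2^\nu|x|)^{-n-1}$. The exponent $M$ is arbitrarily large, $\eps>0$ is arbitrarily small, and $\delta>0$ depends only on $n$ and the Lebesgue exponents. The spectrum of a function is the support of its Fourier transform.

Let $\Phi$ be smooth and radial, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge4$. Put $\Pi_k=\Phi(2^{-k}D)$ and $\Delta_k=\Pi_k-\Pi_{k-1}$. We use three standard consequences of Littlewood-Paley theory \cite{Gra}. For $2\le p<\infty$, uniformly in $\nu\in\Z$,
\begin{equation}\label{LP}
\sum_k\|\Delta_kf\|_p^p\lesssim\|f\|_p^p,\qquad
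\Big\|\sum_kw_{k+\nu}*|\Delta_kf|^2\Big\|_{p/2}\lesssim\|f\|_p^2 .
\end{equation}
(The second follows by duality and the maximal theorem.) If $h_k$ has spectrum in $\{|\xi|\approx2^k\}$, then
\begin{equation}\label{lac}
\Big\|\sum_kh_k\Big\|_r\lesssim\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_r,\qquad1\le r<\infty .
\end{equation}

Let $U_t=e^{2\pi it|D|^2}$. For $k\in\Z$ and $j,l\ge0$ put
$$
u_{k,l}(x,t)=U_{4^{-k}t}\Delta_{k-l}f(x),\qquad u_k^j(x,t)=U_{4^{-k}t}\Pi_{k-j-10}f(x).
$$
Let $F_{k,j,l}(x)$ be the supremum of $\|u_{k,l}(x',\cdot)\|_{L^2(I_j)}$ over $x'$ in the dyadic cube of side $2^{-k}$ containing $x$. The same objects built from $g$ are denoted by $v_{k,l}$, $v_k^j$ and $H_{k,j,l}$.

On the support of $m_k(4^{-k}(|\xi|^2+|\eta|^2))$, the symbol of $\Pi_k\otimes\Pi_k-\Pi_{k-4}\otimes\Pi_{k-4}$ equals $1$. If each $\wh{m_k}$ is integrable, Fourier inversion therefore gives $T_m=\sum_{j\ge0}T^j$, where
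\begin{equation}\label{dec}
T^j(f,g)=\sum_k\int_{I_j}\wh{m_k}(t)\Big(\sum_{\substack{0\le l,l'<j+10\\ \min(l,l')\le3}}u_{k,l}v_{k,l'}+\sum_{l=0}^3\big(u_k^jv_{k,l}+u_{k,l}v_k^j\big)\Big)dt .
\end{equation}
By Fatou's lemma we may always restrict $k$ to a finite set, provided the bounds do not depend on that set. The products in the last sum have spectrum in $\{|\xi|\approx2^k\}$.

Adding the two inequalities contained in \eqref{range} gives $1/r<2/p_0\le(n-1)/n$, that is,
\begin{equation}\label{nr}
n/r'>1 .
\end{equation}
In particular $[m]_r<\infty$ implies $\wh{m_k}\in L^1$. The two bounds in \eqref{equiv} will come from the next two lemmas.

\begin{lemma}\label{necessity}
Let $1<p,q<\infty$, $r>1$ and $\psi\in C_c^\infty((0,\infty))$. There is a ball $B_\psi$ with the following property. If $m$ is bounded and $|T_m(f,g)(0)|\le\|f\|_p\|g\|_q$ for all Schwartz functions $f,g$ with spectrum in $B_\psi$, then
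$$\sum_{j\ge0}2^{jn}\sup_{I_j}|\wh{\psi m}|^{r'}\lesssim1 .$$
\end{lemma}

\begin{lemma}\label{main_lemma}
Let $p,q$ be as in Theorem \ref{Main}, and let $a_{k,j}\ge0$ satisfy $\sum_j2^{jn}a_{k,j}^{r'}\le1$ for every $k$. Then, for all $l,l'\ge0$,
\begin{equation}\label{first}
\Big\|\sum_k\ \sum_{j>\max(l,l')-10}a_{k,j}F_{k,j,l}H_{k,j,l'}\Big\|_r\lesssim2^{-\delta\max(l,l')}\|f\|_p\|g\|_q .
\end{equation}
For $l\le3$ and $Y_{k,j,l}=2^{j/2}(w_{k-j}*|f|)\,\|v_{k,l}\|_{L^2(I_j)}$ we also have
\begin{equation}\label{second}
\Big\|\Big(\sum_k(a_{k,j}Y_{k,j,l})^2\Big)^{1/2}\Big\|_r\lesssim2^{-\delta j}\|f\|_p\|g\|_q .
\end{equation}
\end{lemma}

The proof of Lemma \ref{main_lemma} rests on several linear estimates. The first collects local $L^2$ bounds.

\begin{lemma}\label{local}
Let $0\le l<j+10$, $|t|\le2^j$ and $h=\Delta_{k-l}f$. Then
\begin{enumerate}
\item[(a)] $|u_{k,l}(\cdot,t)|^2+F_{k,j,l}^2\lesssim2^{jn}\,w_{k-j}*|h|^2$;
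\item[(b)] $E_\nu(F_{k,j,l}^2)\lesssim2^j\,w_\nu*|h|^2$ for $\nu\le k-j$;
\item[(c)] $|u_k^j(\cdot,t)|\lesssim w_{k-j}*|f|$, and $|u_{k,l}(\cdot,t)|\lesssim w_{k-l}*|h|$ if $j\le2l$.
\end{enumerate}
\end{lemma}

The second is a known reformulation of \eqref{stein}; compare \cite{CGT} and \cite[Section 5]{LRS}.

\begin{lemma}\label{square}
Let $\beta\in C_c^\infty((0,\infty))$, $d\in\{1,2\}$, $p_0\le p<\infty$ and $R\ge1$. Then
$$
\Big\|\Big(\sum_k\int_{-R}^R\big|e^{2\pi it|2^{-k}D|^d}\beta(2^{-k}|D|)f\big|^2dt\Big)^{1/2}\Big\|_p\lesssim R^{n(\frac12-\frac1p)+\eps}\|f\|_p .
$$
\end{lemma}

The third says that a spherical wave has small averages over spheres with a distant center.

\begin{lemma}\label{spheres}
Let $y,y'\in\R^n$, $d=|y-y'|\ge1$, $R\ge1$ and $s\ge R/4$. Let $h\in C^1(\R)$ be supported in $[R/4,4R]$ with $|h|,|h'|\le1$. Let $\chi$ satisfy $|\chi|+R|\nabla\chi|\le1$ on $\{R/4\le|z-y'|\le4R\}$. Then
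$$
\Big|\int_{|z-y|=s}\chi(z)\,h'(|z-y'|)\,dS(z)\Big|\lesssim R^{n-1}\min(d,R)^{-1/2}.
$$
\end{lemma}

We now state the key lemma. For $\beta\in C_c^\infty((0,\infty))$, $t\ge1$ and $R\in\{1,2,4,\dots\}$ put
$$
W_t=t^{-\frac{n-1}2}e^{2\pi it|D|}\beta(|D|),\qquad S_Rf=\Big(\frac1R\int_R^{2R}|W_tf|^2dt\Big)^{1/2}.
$$
We measure $S_Rf$ in the mixed norm
$$
\|F\|_{R,p,P}=\Big(\sum_{Q\text{ dyadic},\ \ell(Q)=R}|Q|\,\|F\|_{L^P(Q)}^p\Big)^{1/p}.
$$
Call the pair $(p,P)$ \emph{admissible} if
$$2<p<\infty\qquad\text{and}\qquad0<\frac1P<\min\Big\{\frac1{p_0},\ \frac2{p_0}-\frac1p\Big\}.$$

\begin{lemma}\label{key}
If $(p,P)$ is admissible, then $\sum_R\|S_Rf\|_{R,p,P}^p\lesssim\|f\|_p^p$.
\end{lemma}

It will be used in the following form, which gains at low frequencies.

\begin{lemma}\label{schr}
If $(p,P)$ is admissible and $l\ge0$, then
$$\sum_{j>l-10}\big\|2^{-jn/2}F_{0,j,l}\big\|_{2^j,p,P}^p\lesssim2^{-\delta l}\|\Delta_{-l}f\|_p^p .$$
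\end{lemma}

Suprema over unit cubes are harmless in these estimates. Indeed, if every $u(\cdot,t)$ has spectrum in a fixed ball, then $u$ is reproduced by convolution with a Schwartz function, so
\begin{equation}\label{sup}
\sup_{|x'-x|\le n}\|u(x',\cdot)\|_{L^2(I)}\lesssim\big(w_0*\|u\|_{L^2(I)}\big)(x).
\end{equation}
Translations, and hence convolution with $w_0$, are bounded in the norms $\|\cdot\|_{R,p,P}$ uniformly in $R$.

\section{Proof of Lemma \ref{necessity}}

Choose a nonnegative $b\in C_c^\infty((0,\infty))$ that is positive on $\frac12\supp\psi$, and let $B_\psi$ contain the support of $b(|\xi|^2)$. The image of the measure $b(|\xi|^2)b(|\eta|^2)\,d\xi\,d\eta$ under the map $|\xi|^2+|\eta|^2$ has a smooth density $\tilde b$, which is positive on $\supp\psi$. Put $\theta=\psi/\tilde b$. The function $\theta(|\xi|^2+|\eta|^2)$ has an integrable Fourier transform. So $T_{\theta m}(f,g)$ is a superposition of values of $T_m$ at translates of $f$ and $g$, and
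$$|T_{\theta m}(f,g)(0)|\lesssim\|f\|_p\|g\|_q$$
for $f,g$ with spectrum in $B_\psi$.

Choose any $t_j\in I_j$ and define $\wh{e_j}(\xi)=b(|\xi|^2)e^{-2\pi it_j|\xi|^2}$. Then
$$T_{\theta m}(e_j,e_j)(0)=\wh{\psi m}(t_j),$$
and stationary phase gives $|e_j(x)|\lesssim2^{-jn/2}\one_{\{|x|\approx2^j\}}+(2^j+|x|)^{-M}$. For finite sequences $(x_j)$, $(y_j)$ and signs $\epsilon_j$ put
$$
f=\sum_j\epsilon_jx_j2^{jn(\frac12-\frac1p)}e_j,\qquad g=\sum_j\epsilon_jy_j2^{jn(\frac12-\frac1q)}e_j .
$$
The annuli $\{|x|\approx2^j\}$ have bounded overlap, so $\|f\|_p\lesssim\|(x_j)\|_{\ell^p}$ and $\|g\|_q\lesssim\|(y_j)\|_{\ell^q}$. Averaging over the signs removes the cross terms and leaves
$$
\Big|\sum_jx_jy_j\,2^{jn/r'}\wh{\psi m}(t_j)\Big|\lesssim\|(x_j)\|_{\ell^p}\|(y_j)\|_{\ell^q}.
$$
Since $\ell^p\cdot\ell^q=\ell^r$, the lemma follows by duality. \qed

\section{Proofs of Lemmas \ref{local}, \ref{square} and \ref{spheres}}

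\subsection{Proof of Lemma \ref{local}}
By scaling we take $k=0$. Then $u_{0,l}(\cdot,t)=K_t*h$, where $K_t$ is the kernel of $U_t\Pi_{1-l}$. If $|t|\le4^l$, rescaling shows that $|K_t|\lesssim w_{-l}$. This gives the second claim in (c), and the first is proved in the same way.

Let $Q$ be a dyadic cube of side $2^{-\nu}\ge2^j$. For $|x|\ge C2^{-\nu}$ the phase of $K_t(x)$ is not stationary, and
$$|K_t(x)|\lesssim2^{-ln}(2^{-l}|x|)^{-n-1}\lesssim w_\nu(x).$$
Put $h_Q=h\one_{C'Q}$ with $C'$ large. Then $|K_t*(h-h_Q)|^2\lesssim w_\nu*|h|^2$ on $Q$, which is acceptable in both (a) and (b). Also $\|h_Q\|_2^2\lesssim|Q|\,w_\nu*|h|^2$ on $Q$.

Now (b) follows from $\|K_t*h_Q\|_2\lesssim\|h_Q\|_2$ and \eqref{sup}. For (a) take $\nu=-j$ and use
$$|K_t*h_Q(x)|+\|K_t*h_Q(x)\|_{L^2(\R,dt)}\lesssim\|h_Q\|_2 .$$
The first term is bounded by the Cauchy-Schwarz inequality. By Plancherel's theorem in $t$, the square of the second is at most $C\int_{|\xi|\le8}|\xi|^{n-2}|\wh{h_Q}(\xi)|^2d\xi$. \qed

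\subsection{Proof of Lemma \ref{square}}
Take $\alpha=n(\frac12-\frac1p)+\eps$, assume that $\wh f\in C_c^\infty(\R^n\setminus\{0\})$, and fix $x$. By polar coordinates there is $h\in C_c^\infty(\R)$ with
$$b(|D|^2)f(x)=\int_\R b(e^y)h(y)\,dy$$
for all $b$. Hence $G^\alpha f(x)$ is the $L^2$ norm of a convolution of $h$. The corresponding multiplier is a Beta function, of modulus $|B(1+2\pi i\tau,\alpha)|\approx(1+|\tau|)^{-\alpha}$. So $G^\alpha f(x)\approx\|h\|_{L^2_{-\alpha}}$.

By duality, the square function in the lemma, evaluated at $x$, is the supremum of
$$\Big|\int h(y)\sum_kb_k(2^{-k}e^{y/2})\,dy\Big|,\qquad b_k(\zeta)=\beta(\zeta)\int_{-R}^Rc_k(t)e^{2\pi it\zeta^d}dt,$$
over $\sum_k\|c_k\|_2^2\le1$. Sobolev spaces are locally invariant under smooth changes of variable, so the $k$-th summand has $L^2_\alpha(dy)$ norm $\lesssim R^\alpha\|c_k\|_2$. The summands are supported in equally spaced translates of one interval, so their sum has norm $\lesssim R^\alpha$. Thus the square function is $\lesssim R^\alpha G^\alpha f(x)$, and \eqref{stein} applies. \qed

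\subsection{Proof of Lemma \ref{spheres}}
Let $\theta\in[0,\pi]$ be the angle between $z-y$ and $y'-y$. Then $\varrho=|z-y'|$ is an increasing function of $\theta$, with $\varrho'=sd\sin\theta/\varrho$. It suffices to estimate, on each meridian, the integral
$$s^{n-1}\int\chi\,h'(\varrho)\sin^{n-2}\theta\,d\theta$$
over the interval where $R/4\le\varrho\le4R$. On this interval $\theta\lesssim R/s$, because $\varrho\ge s\sin\min(\theta,\pi/2)$. Hence $\chi$ has variation $O(1)$ there. We may assume that $s\le d+4R$, since otherwise the interval is empty.

Put $\mu=\min(d,R)^{-1/2}$. The set where $\sin\theta<\mu R/s$ contributes $O(\mu R^{n-1})$. On the remaining interval the integrand, including the factor $s^{n-1}$, is
$$s^{n-2}d^{-1}\chi\,\varrho\,\sin^{n-3}\theta\cdot\frac{d}{d\theta}h(\varrho).$$
The supremum and the variation of the factor in front of the derivative are
$$\lesssim s^{n-2}d^{-1}R\,\mu^{-1}(R/s)^{n-3}=\frac{R^{n-1}}{\mu}\,\frac{s}{dR}\lesssim\mu R^{n-1}.$$
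One integration by parts finishes the proof. \qed

\section{Proof of key Lemma \ref{key}}

\subsection{The kernel}
Let $d\omega$ be surface measure on $S^{n-1}$. For $|z|\ge1$,
$$\wh{d\omega}(z)=\sum_\pm e^{\pm2\pi i|z|}|z|^{-\frac{n-1}2}\big(c_\pm+b_\pm(|z|)\big),$$
where $c_\pm\ne0$ and $b_\pm$ are symbols of order $-1$. Using polar coordinates and integrating by parts in the radial variable, we find that the kernel of $W_t$ is
\begin{equation}\label{kernel}
K_t(z)=t^{1-n}\Big(\kappa(t-|z|)+O\big(t^{-1}(1+|t-|z||)^{-M}\big)\Big),\qquad\wh\kappa(\zeta)=c_-\zeta^{\frac{n-1}2}\beta(\zeta).
\end{equation}
In particular $\|W_tf\|_\infty\lesssim\|f\|_\infty$. If $\ell(Q)=R$, then on $Q$
\begin{equation}\label{tail}
S_R(f\one_{\R^n\setminus CQ})\lesssim R^{-M}\,w_0*|f| .
\end{equation}

Let $\rho\ge1$ and $|x|\le n\rho$. Then $|s\omega-x|=s-x\cdot\omega+O(\rho^2/s)$ for $s>0$ and $\omega\in S^{n-1}$. Hence
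$$s^{n-1}K_t(x-s\omega)=\kappa(t+x\cdot\omega-s)+O\big(\rho^{A_0}t^{-1}(1+|t-s|)^{-2}\big)$$
for some integer $A_0=A_0(n)\ge1$. (Use the mean value theorem if $|t-s|\le t/2$, and the rapid decay of both terms otherwise.) Therefore, for any $y\in\R^n$,
\begin{equation}\label{far}
W_tf(y+x)=\int_{S^{n-1}}\int_0^\infty\kappa(t+x\cdot\omega-s)f(y+s\omega)\,ds\,d\omega+O\big(\rho^{A_0}t^{-1}\|f\|_\infty\big).
\end{equation}
The kernel in \eqref{far} depends on $t$ and $s$ only through $t-s$. This will let us replace large times by small ones.

\subsection{Reduction to a level set estimate}
Since $(p,P)$ is admissible, we can choose $p_1,P_1$ with
$$2<p_1<p,\qquad p_1\le p_0\le P_1<P,\qquad\frac1{p_1}+\frac1{P_1}=\frac2{p_0}.$$
Lemma \ref{square} gives $\|S_Rf\|_{p_0}\lesssim R^{-n/p_0+\eps}\|f\|_{p_0}$. Next let $1/P_2=2/p_0-1/2$. Then $\frac{2(n+1)}{n-1}\le P_2\le\infty$, so the Stein-Tomas inequality $\|\wh{b\,d\omega}\|_{P_2}\lesssim\|b\|_{L^2(S^{n-1})}$ holds. Together with Plancherel's theorem in $t$ and Minkowski's inequality it gives $\|S_Rf\|_{P_2}\lesssim R^{-n/2}\|f\|_2$.

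Let $S_R^*f(x)$ be the supremum of $S_Rf$ over the unit dyadic cube containing $x$. By interpolation and \eqref{sup}, and then by \eqref{tail},
\begin{equation}\label{loss}
\|S_R^*f\|_{P_1}\lesssim R^{-n/p_1+\eps}\|f\|_{p_1},\qquad\|S_R^*f\|_{R,p_1,P_1}\lesssim R^\eps\|f\|_{p_1}.
\end{equation}
This holds for every $\beta$.

For a dyadic cube $Q$ with $\ell(Q)\ge1$, let $s_Q(N)$ be the $N$-th largest of the values of $S^*_{\ell(Q)}f$ on the unit cubes in $Q$, and let $s_Q(N)=0$ if $N>|Q|$. We shall prove that if $|f|\le\one_\Omega$, then for all $\lambda>0$ and $N\ge1$
\begin{equation}\label{level}
\sum_{Q:\ s_Q(N)>\lambda}|Q|\lesssim(N/\lambda)^\eps\,\lambda^{-p_1}N^{-p_1/P_1}|\Omega| .
\end{equation}
The sum runs over cubes of all sizes.

This implies the lemma. Give each cube $Q$ the mass $|Q|$, and put $p_2=p_1+\eps$. By \eqref{level}, the weak $\ell^{p_2}$ norm of $(s_Q(N))_Q$ is
$$\lesssim N^{-(p_1/P_1-\eps)/p_2}|\Omega|^{1/p_2}.$$
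For small $\eps$ we have $(p_1/P_1-\eps)/p_2>1/P$ and $p_2<p$. Since
$$\|S_{\ell(Q)}f\|_{L^P(Q)}\le\sum_{N=1,2,4,\dots}N^{1/P}s_Q(N),$$
the sublinear map $f\mapsto(\|S_{\ell(Q)}f\|_{L^P(Q)})_Q$ has restricted weak type $(p_2,p_2)$. Applying this to $f\one_{CQ}$ and the single cube $Q$, and using \eqref{tail}, we see that the map is also bounded from $L^\infty$ to $\ell^\infty$. By the Marcinkiewicz theorem it has strong type $(p,p)$, which is the assertion of the lemma.

\subsection{Sparse clusters}
We turn to \eqref{level}. Since $S_Rf\lesssim1$, we may assume that $\lambda\lesssim1$. Let $Z\approx N/\lambda$ be a power of two that exceeds $N$, $1/\lambda$ and a large constant depending on $n$ and $\beta$. Fix an integer $J>2/\eps$ and put
$$A=2+4n(A_0+2),\qquad\rho_i=Z^{A^i}\quad(0\le i\le J).$$
We use \eqref{loss} with $\eps'=\eps/(2p_1A^J)$ in place of $\eps$, so that $\rho_J^{p_1\eps'}=Z^{\eps/2}$. By the second inequality in \eqref{loss}, the cubes with $\ell(Q)\le\rho_J$ satisfy the bound \eqref{level}.

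Let $\ell(Q)>\rho_J$ and $s_Q(N)>\lambda$. Mark $N$ points of $Q$, in different unit cubes, at which $S_{\ell(Q)}f>\lambda$. For a marked point $x$, let $n_i(x)$ be the number of marked points in the dyadic cube of side $\rho_i$ containing $x$. Since $1\le n_0(x)\le\dots\le n_J(x)\le N$, there is $i<J$ with
$$n_{i+1}(x)\le N^{1/J}n_i(x).$$
One value $i=i(Q)$ works for at least $N/J$ points. In each dyadic cube of side $\rho_{i+1}$ that contains such points, choose one of them and keep the dyadic cube $B$ of side $\rho_i$ around it. The cubes $B$ contain at least $N^{1-1/J}/J$ marked points in total. Restricting to one of the $2^n$ parity classes of the larger cubes, we make the cubes $B$ $\rho_{i+1}$-separated and still have
\begin{equation}\label{many}
\sum_{B\text{ kept for }Q}N_B\gtrsim N^{1-1/J},
\end{equation}
where $N_B$ is the number of marked points in $B$. At most $N$ cubes $B$ are kept for each $Q$.

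After splitting the cubes $Q$ into $O(J)$ classes, it suffices to bound $\sum_{Q\in\cQ}|Q|$ for a finite family $\cQ$ with the following two properties. The index $i(Q)=i$ is constant. Two cubes of $\cQ$ either have the same side $R$ and distance at least $R$, or have sides differing by a factor of at least $32$. Put
$$\rho=\rho_i,\qquad L=\rho^{A_0+2}.$$
We regard each $B$ as labelled by its cube $Q$, write $R_B=\ell(Q)$, and fix a point $y_B\in B\cap\Z^n$. Thus $R_B\ge\rho^A\ge L$, and $|y_B-y_{B'}|\ge\rho^A$ if $B\ne B'$ and $R_B=R_{B'}$.

\subsection{One cluster}
Choose a real $\psi\in C_c^\infty((-1,1))$ with $\wh\psi\ne0$ on $\supp\beta$. Put $\tilde\beta=\beta/\wh{\psi'}$, and let $\tilde\kappa$, $\widetilde W_t$, $\widetilde S_R$ correspond to $\tilde\beta$. Then $\kappa=\tilde\kappa*\psi'$.

Let $\chi(\omega,\omega')\ge0$ be a smooth function of $|\omega-\omega'|$, supported where $|\omega-\omega'|\le1/L$, with integral $1$ in each variable and with $C^1$ norm $O(L^n)$. Define
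$$
\cR_Bf(\tau,\omega)=\int_{S^{n-1}}\int_0^\infty\psi'(\tau-s)\,\chi(\omega,\omega')\,f(y_B+s\omega')\,ds\,d\omega' .
$$
Clearly $\|\cR_Bf\|_\infty\lesssim\|f\|_\infty$. Let $X_B=[R_B/2,3R_B]\times S^{n-1}$, with the measure $R_B^{n-1}d\tau\,d\omega$. We claim that
\begin{equation}\label{one}
R_B^n\,\lambda^{p_1}N_B^{p_1/P_1}\lesssim Z^{\eps/2}\,\|\cR_Bf\|^{p_1}_{L^{p_1}(X_B)}.
\end{equation}

Write $R=R_B$, and let $y_B+x\in B$ and $R\le t\le2R$. If $|\omega-\omega'|\le1/L$, then $|x\cdot\omega-x\cdot\omega'|\lesssim\rho/L$. So \eqref{far} gives
$$
W_tf(y_B+x)=\int_{S^{n-1}}\int_\R\tilde\kappa(t+x\cdot\omega-\tau)\,\cR_Bf(\tau,\omega)\,d\tau\,d\omega+O(\rho^{-2}).
$$
For integers $R/L\le\nu<2R/L$ define functions on $\R^n$ by
$$f_\nu(s\omega)=\cR_Bf\big(s+(\nu-1)L,\omega\big)\,\one_{[L/2,3L]}(s).$$
Let $\nu L\le t\le(\nu+1)L$. Restricting the last integral to $\tau-(\nu-1)L\in[L/2,3L]$ changes it by $O(1/L)$. A second application of \eqref{far}, now to $f_\nu$ and $\tilde\beta$, yields
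$$W_tf(y_B+x)=\widetilde W_{t-(\nu-1)L}f_\nu(x)+O(\rho^{-2}).$$
The error is at most $\lambda/2$, by the choice of $Z$. So at every marked point $y_B+x$ of $B$,
$$\frac\lambda2\le\Big(\frac LR\sum_\nu\widetilde S_Lf_\nu(x)^2\Big)^{1/2}.$$
Take the $\ell^{P_1}$ norm over these points. By Minkowski's inequality, \eqref{loss} at scale $L$, and H\"older's inequality,
\begin{align*}
\lambda N_B^{1/P_1}&\lesssim L^{\eps'}\Big(\frac LR\sum_\nu L^{-n}\|f_\nu\|_{p_1}^{p_1}\Big)^{1/p_1}\\
&\lesssim L^{\eps'}\Big(\frac1R\int_{R/2}^{3R}\int_{S^{n-1}}|\cR_Bf|^{p_1}\,d\omega\,d\tau\Big)^{1/p_1}.
\end{align*}
Since $L\le\rho_J$, this proves \eqref{one}.

\subsection{Orthogonality of the clusters}
Let $X$ be the disjoint union of all the spaces $X_B$, and let $\cR f=(\cR_Bf)_B$. We show that for all $f\in L^{p_1}$
\begin{equation}\label{orth}
\|\cR f\|_{L^{p_1}(X)}\lesssim\|f\|_{p_1}.
\end{equation}

Let $b=(b_B)$ be a function on $X$ with $|b|\le1$. The adjoint of $\cR_B$ is given by
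$$
\cR_B^*b_B(y_B+s\omega')=\Big(\frac{R_B}s\Big)^{n-1}\int_{S^{n-1}}\chi(\omega,\omega')\,h_\omega'(s)\,d\omega,
$$
where $h_\omega(s)=-\int\psi(\tau-s)b_B(\tau,\omega)\,d\tau$. The function $h_\omega$ is supported in $[R_B/4,4R_B]$, and $|h_\omega|+|h'_\omega|\lesssim1$. In particular $|\cR_B\cR_B^*b_B|\lesssim1$.

Now fix $B$, $\omega$ and $s\in[R_B/4,4R_B]$. Let $B'\ne B$ with $R'=R_{B'}\le R_B$. We apply Lemma \ref{spheres} with $y=y_B$, $y'=y_{B'}$ and $R=R'$; the amplitude satisfies its hypothesis after division by $CL^{2n}$. This gives
$$
\Big|\int_{S^{n-1}}\chi(\omega,\omega')\,\cR_{B'}^*b_{B'}(y_B+s\omega')\,d\omega'\Big|
\lesssim L^{2n}\Big(\frac{R'}{R_B}\Big)^{n-1}\min\big(|y_B-y_{B'}|,R'\big)^{-1/2}.
$$
The integral vanishes unless $y_{B'}$ lies within $4R'$ of the sphere $\{|z-y_B|=s\}$. For each $R'$ this leaves $O(N(R_B/R')^{n-1})$ cubes $B'$. If $R'=R_B$, the minimum is at least $\rho^A$. If $R'<R_B$, the minimum equals $R'$ for these cubes, because $|y_B-y_{B'}|\ge R_B/4-4R'\ge R'$. Summing over $B'$ and integrating against $|\psi'(\tau-s)|\,ds$, we get on $X_B$
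$$
\sum_{B':\,R_{B'}\le R_B}|\cR_B\cR_{B'}^*b_{B'}|\lesssim1+NL^{2n}\Big(\rho^{-A/2}+\sum_{R'\ge\rho^A\text{ dyadic}}(R')^{-1/2}\Big)\lesssim1,
$$
by $N\le\rho$ and the choice of $A$. Consequently
$$
\|\cR^*b\|_2^2\le2\sum_B\int_{X_B}|b_B|\sum_{B':\,R_{B'}\le R_B}|\cR_B\cR_{B'}^*b_{B'}|\lesssim\|b\|_{L^1(X)} .
$$
Taking for $b$ the phase of $\cR f$ on a level set of $|\cR f|$, we see that $\cR$ has weak type $(2,2)$. It is also bounded on $L^\infty$, and $p_1>2$. So \eqref{orth} follows by interpolation.

Finally, since $p_1/P_1\le1$, the estimates \eqref{many}, \eqref{one} and \eqref{orth} give
$$
\lambda^{p_1}N^{(1-1/J)p_1/P_1}\sum_{Q\in\cQ}|Q|\lesssim\sum_BR_B^n\lambda^{p_1}N_B^{p_1/P_1}\lesssim Z^{\eps/2}|\Omega| .
$$
As $N^{1/J}\le Z^{\eps/2}$, this proves \eqref{level}. \qed

\section{Proof of Lemma \ref{schr}}

Write $h=\Delta_{-l}f$, and first let $l=0$. Take $\beta=1$ on $[1,4]$. Then
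$$
U_th=\int_\R\Gamma(t,s)\,e^{2\pi is|D|}h\,ds,\qquad\Gamma(t,s)=\int\beta(\zeta)e^{2\pi i(t\zeta^2-s\zeta)}d\zeta .
$$
By Plancherel's theorem, $\Gamma$ is the kernel of a bounded operator on $L^2(\R)$. It is $O((1+|t|+|s|)^{-M})$ unless $s/t\approx1$. We also have $|e^{2\pi is|D|}h|\lesssim(1+|s|)^{n+1}w_0*|h|$. Therefore
$$
2^{-jn/2}\|u_{0,0}\|_{L^2(I_j)}\lesssim\sum_{R\approx2^j}\big(S_Rh+S_R\bar h\big)+2^{-jM}w_0*|h|,
$$
where $\bar h$ accounts for negative times. The case $l=0$ now follows from \eqref{sup} and Lemma \ref{key}.

Let $l\ge1$. Put $\mu=\max(1/p,1/P)$ and $\vartheta=n-1-n/P-n\mu$. Admissibility gives $1/P+\mu<2/p_0\le(n-1)/n$, so $\vartheta>0$. From the definition of the mixed norm and H\"older's inequality,
\begin{equation}\label{scale}
\|F(2^{-i}\cdot)\|_{2^iR,p,P}=2^{in(\frac1p+\frac1P)}\|F\|_{R,p,P},\qquad\|F\|_{2^iR,p,P}\le2^{in\mu}\|F\|_{R,p,P}.
\end{equation}

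Suppose that $j>2l$. Let $\widetilde F_i$ be the function $2^{-in/2}F_{0,i,0}$ built from $f(2^l\cdot)$. Parabolic rescaling gives
$$2^{-jn/2}F_{0,j,l}(x)\le2^{-l(n-1)}\widetilde F_{j-2l}(2^{-l}x).$$
We apply both parts of \eqref{scale} with $i=l$, and then the case $l=0$. Since $\|h(2^l\cdot)\|_p=2^{-ln/p}\|h\|_p$, we obtain
$$\Big(\sum_{j>2l}\|2^{-jn/2}F_{0,j,l}\|_{2^j,p,P}^p\Big)^{1/p}\lesssim2^{-l\vartheta}\|h\|_p .$$

Suppose that $l-10<j\le2l$. By Lemma \ref{local}(c), $F_{0,j,l}\lesssim2^{j/2}w_{-l}*|h|$. The last function is constant up to a bounded factor on cubes of side $2^l$. So \eqref{scale} gives
$$
\|2^{-jn/2}F_{0,j,l}\|_{2^j,p,P}\lesssim2^{-j(n-1)/2}\,2^{(j-l)n\mu}\,2^{ln/P}\|h\|_p\le2^{-j\vartheta/2}\|h\|_p,
$$
where we used $l\ge j/2$ and $\mu\ge1/P$. Summing over $j>l-10$ completes the proof. \qed

\section{Proof of Lemma \ref{main_lemma}}

We may assume that only finitely many $a_{k,j}$ are nonzero. Note that $a_{k,j}\le2^{-jn/r'}$.

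\subsection{Proof of \eqref{first}}
Let $X_k\ge0$ be finitely many functions in $L^r$ with $E_kX_k=X_k$. Garsia's inequality \cite{Gar} states that
\begin{equation}\label{garsia}
\Big\|\sum_kX_k\Big\|_r\le r\,\Big\|\sup_\nu E_\nu\sum_{k\ge\nu}X_k\Big\|_r .
\end{equation}
To see this, put $V_\nu=\sum_{k\le\nu}X_k$. Then
$$V_\infty^r\le r\sum_kX_kV_k^{r-1}=r\sum_\nu\big(V_\nu^{r-1}-V_{\nu-1}^{r-1}\big)\sum_{k\ge\nu}X_k .$$
After integration we may insert $E_\nu$ in front of the last sum, and H\"older's inequality gives \eqref{garsia}.

Put $l_*=\max(l,l')$ and $X_{k,j}=a_{k,j}F_{k,j,l}H_{k,j,l'}$. All sums in $j$ below are restricted to $j>l_*-10$. We apply \eqref{garsia} to $X_k=\sum_jX_{k,j}$. Separating $j\le k-\nu$ from $j>k-\nu=i$, we get
$$
\sup_\nu E_\nu\sum_{k\ge\nu}X_k\le\sum_j\sup_\nu\sum_{k\ge\nu+j}E_\nu X_{k,j}+\sum_{i\ge0}\sup_k\sum_{j>i}E_{k-i}X_{k,j}=\Sigma_1+\Sigma_2 .
$$

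By the Cauchy-Schwarz inequality and Lemma \ref{local}(b),
$$
\Sigma_1\lesssim\sum_j2^{j(1-n/r')}\Big(\cM\sum_k|\Delta_kf|^2\Big)^{1/2}\Big(\cM\sum_k|\Delta_kg|^2\Big)^{1/2}.
$$
Since $p,q>2$ and \eqref{nr} holds, $\|\Sigma_1\|_r\lesssim2^{-\delta l_*}\|f\|_p\|g\|_q$.

For $\Sigma_2$ we use the full strength of \eqref{range}. It implies
$$
\frac1p+\frac1q<\min\Big\{\frac1{p_0},\frac2{p_0}-\frac1p\Big\}+\min\Big\{\frac1{p_0},\frac2{p_0}-\frac1q\Big\}.
$$
So there are admissible pairs $(p,P)$ and $(q,\tilde P)$ such that $1/\varrho=1/P+1/\tilde P$ satisfies $1<\varrho<r$. Put $\delta_1=n(1/\varrho-1/r)$. If $Q$ is dyadic and $\ell(Q)\ge2^i$, then
$$\|E_{-i}X\|_{L^r(Q)}\le2^{-i\delta_1}\|X\|_{L^\varrho(Q)}.$$
Let $k=0$, and write $F_j=2^{-jn/2}F_{0,j,l}$ and $H_j=2^{-jn/2}H_{0,j,l'}$. By H\"older's inequality in $j$ and the assumption on $a_{0,j}$,
\begin{align*}
\Big\|\sum_{j>i}E_{-i}X_{0,j}\Big\|_r^r&\le\sum_{j>i}2^{jn}\|E_{-i}(F_jH_j)\|_r^r\\
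&\le2^{-i\delta_1r}\sum_j\sum_{\ell(Q)=2^j}|Q|\,\|F_j\|_{L^P(Q)}^r\|H_j\|_{L^{\tilde P}(Q)}^r\\
&\le2^{-i\delta_1r}\Big(\sum_j\|F_j\|_{2^j,p,P}^p\Big)^{r/p}\Big(\sum_j\|H_j\|_{2^j,q,\tilde P}^q\Big)^{r/q}.
\end{align*}
Lemma \ref{schr} and scaling now give, for every $k$,
$$
\Big\|\sum_{j>i}E_{k-i}X_{k,j}\Big\|_r\lesssim2^{-i\delta_1}2^{-\delta l_*}\|\Delta_{k-l}f\|_p\|\Delta_{k-l'}g\|_q .
$$
We replace the supremum over $k$ in $\Sigma_2$ by the $\ell^r$ norm, use H\"older's inequality and \eqref{LP}, and sum in $i$. The result is $\|\Sigma_2\|_r\lesssim2^{-\delta l_*}\|f\|_p\|g\|_q$.

\subsection{Proof of \eqref{second}}
Write $Y_k=Y_{k,j,l}$. We claim that for all $2<p,q<\infty$
\begin{equation}\label{para}
\Big\|\Big(\sum_kY_k^2\Big)^{1/2}\Big\|_r\lesssim2^{j(1+(n-1)(\frac12-\frac1r)_++\eps)}\|f\|_p\|g\|_q .
\end{equation}

Let $r\ge2$ and $Z_k=(\cM f)^2\,w_{k-j}*|\Delta_{k-l}g|^2$. Convolutions of nonnegative functions with $w_{k-j}$ are constant up to a bounded factor on cubes of side $2^{j-k}$. So Lemma \ref{local}(a) and (b) give
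$$\big(E_{k-j}Y_k^{2s}\big)^{1/s}\lesssim2^{j(2+(n-1)/s')}Z_k,\qquad1<s<\infty .$$
Take $s$ slightly larger than $r/2$. For $h\ge0$ of norm one in $L^{(r/2)'}$, H\"older's inequality on each cube, the maximal theorem and \eqref{LP} give
\begin{align*}
\int\sum_kY_k^2\,h&\lesssim2^{j(2+(n-1)/s')}\int\sum_kZ_k\,\big(\cM(h^{s'})\big)^{1/s'}\\
&\lesssim2^{j(2+(n-1)/s')}\|f\|_p^2\|g\|_q^2 .
\end{align*}
This proves \eqref{para} for $r\ge2$. By Plancherel's theorem, \eqref{para} also holds for $p=q=2$. The case $1<r<2$ follows by interpolating the vector-valued bilinear operator $(f,g)\mapsto((w_{k-j}*f)\,v_{k,l})_k$ between this point and the line $r=2$.

It remains to check that $1+(n-1)(\frac12-\frac1r)_+<n/r'$. For $r\le2$ this is \eqref{nr}. For $r>2$ the difference of the two sides is $\frac{n-1}2-\frac1r>0$. \qed

\section{Proof of Theorem \ref{Main}}

\subsection{The characterization}
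The norm of $T_m$ does not change when $m$ is dilated. If $f,g$ have spectrum in $B_\varphi$, then Bernstein's inequality gives
$$|T_{m(4^k\cdot)}(f,g)(0)|\lesssim\|T_m\|\,\|f\|_p\|g\|_q .$$
So Lemma \ref{necessity} with $\psi=\varphi$ yields $[m]_r\lesssim\|T_m\|$.

Conversely, let $[m]_r\le1$ and $a_{k,j}=\sup_{I_j}|\wh{m_k}|$. In \eqref{dec}, the integral containing $u_{k,l}v_{k,l'}$ is at most $a_{k,j}F_{k,j,l}H_{k,j,l'}$. We apply \eqref{first} and sum in $l$ and $l'$. By Lemma \ref{local}(c), the integral containing $u_k^jv_{k,l}$ is $\lesssim a_{k,j}Y_{k,j,l}$. We apply \eqref{lac} and \eqref{second}, and sum in $j$. The terms $u_{k,l}v_k^j$ are symmetric. This proves \eqref{equiv}.

\subsection{Optimality of the range}
As in the lower bounds of \cite{JLV}, we pair a function of low frequency with a spherical wave. Choose $\chi\in C_c^\infty((1,2))$ and $\psi\in C_c^\infty(\R)$ so that $c(y)=\int\psi(y+2s)\wh\chi(-s)\,ds$ does not vanish at $0$. Let $\wh{f_0}\in C_c^\infty(\R^n)$ with $\wh{f_0}(0)\ne0$, and let $\beta=1$ near $1$. For large $R$ put
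$$
m(\lambda)=\psi(R(\lambda-1)),\qquad f=f_0(R^{-1/2}\cdot),\qquad\wh g(\eta)=R\,\wh\chi(R(1-|\eta|))\beta(|\eta|).
$$
We have $g=\int\chi(t/R)e^{-2\pi it}t^{(n-1)/2}K_t\,dt$, with $K_t$ from \eqref{kernel}. Hence
$$[m]_r\lesssim R^{\frac n{r'}-1},\qquad\|f\|_p\approx R^{\frac n{2p}},\qquad\|g\|_q\lesssim R^{\frac nq-\frac{n-1}2}.$$
Substituting $|\eta|=1+s/R$, we see that $T_m(f,g)(x)$ equals
$$
\iint\wh{f_0}(\xi)e^{2\pi iR^{-1/2}x\cdot\xi}\,\psi\Big(|\xi|^2+2s+\frac{s^2}R\Big)\wh\chi(-s)\Big(1+\frac sR\Big)^{n-1}\wh{d\omega}\Big(x+\frac sRx\Big)\,ds\,d\xi,
$$
where $s$ ranges over a bounded set. For $|x|\approx R^{1/2}$ this is
$$f_1(R^{-1/2}x)\,\wh{d\omega}(x)+O\big(R^{-\frac12-\frac{n-1}4}\big),\qquad f_1=c(|D|^2)f_0\not\equiv0 .$$
Therefore $\|T_m(f,g)\|_r\gtrsim R^{\frac n{2r}-\frac{n-1}4}$. The upper bound in \eqref{equiv} thus forces
$$\frac n{2r}-\frac{n-1}4\le\frac n{r'}-1+\frac n{2p}+\frac nq-\frac{n-1}2,$$
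which is $2/p+1/q\le3(n-1)/(2n)$. The other inequality follows by symmetry. \qed

\section{Proof of Theorem \ref{Compact}}

Clearly (d) implies (a), and (a) implies (b) by Bernstein's inequality. Lemma \ref{necessity}, with $\psi=1$ on $\supp m$, shows that (b) implies (c).

Assume (c). The dyadic piece $\varphi\,m(4^k\tau\,\cdot)$ of $m(\tau\,\cdot)$ vanishes unless $4^k\tau\approx1$. So for each $\tau$ only boundedly many $k$ occur in \eqref{dec}. The Fourier transform of such a piece is the convolution of $\wh\varphi$ with a dilate of $\wh m$ by a factor $\approx1$. On $I_j$ it is therefore bounded by
$$a_j=C\sum_{|i-j|\le C}\sup_{I_i}|\wh m|+C2^{-jM}\|\wh m\|_\infty,$$
uniformly in $\tau$ and $k$. By (c), $\sum_j2^{jn}a_j^{r'}<\infty$. It follows that $\sup_\tau|T_{m(\tau\cdot)}(f,g)|$ is at most a constant times
$$
\sum_{l,l'}\sum_k\sum_{j>\max(l,l')-10}a_jF_{k,j,l}H_{k,j,l'}+\sum_{l\le3}\sum_j\Big(\sum_k(a_jY_{k,j,l})^2\Big)^{1/2},
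$$
plus the last sum with $f$ and $g$ interchanged. Lemma \ref{main_lemma} gives (d). \qed

\section{Proof of Theorem \ref{Sobolev}}

Put $C_j=\sup_k\|\wh{m_k}\|_{L^2(I_j)}$, so that $C_j\lesssim2^{-js}\sup_k\|m_k\|_{L^2_s}$. Let $2\le p<\infty$. Assume either that $q\ge p_0$ and $\alpha=n(\frac12-\frac1q)$, or that $q=2$ and $\alpha=\frac12$. In both cases $\alpha\ge\frac12$. For $0\le l<j+10$ we have
\begin{align}
\Big\|\Big(\sum_k\|\wh{m_k}\,u_{k,l}\|_{L^2(I_j)}^2\Big)^{1/2}\Big\|_p&\lesssim2^{j(n(\frac12-\frac1p)+\eps)}C_j\|f\|_p,\label{fix}\\
\Big\|\Big(\sum_k\|v_{k,l}\|_{L^2(I_j)}^2\Big)^{1/2}\Big\|_q&\lesssim2^{j(\alpha+\eps)}\|g\|_q .\label{avg}
\end{align}
Both hold on $L^2$ by Plancherel's theorem. By Lemma \ref{local}(a) and \eqref{LP}, the left side of \eqref{fix} is $\lesssim2^{jn/2}C_j\|f\|_p$ for arbitrarily large $p$, and \eqref{fix} follows by interpolation. Let $q\ge p_0$. If $j\le2l$, then \eqref{avg} follows from Lemma \ref{local}(c) and \eqref{LP}. If $j>2l$, we use $v_{k,l}(x,t)=v_{k-l,0}(x,4^{-l}t)$ and Lemma \ref{square}, which give the constant $2^l2^{(j-2l)(\alpha+\eps)}\le2^{j(\alpha+\eps)}$.

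There are $O(j+1)$ pairs $(l,l')$ in \eqref{dec}. For each we use the Cauchy-Schwarz inequality in $(k,t)$, followed by \eqref{fix} and \eqref{avg}. By Lemma \ref{local}(c), the remaining integrals in \eqref{dec} are at most constant multiples of
$$C_j\,\cM f\,\|v_{k,l}\|_{L^2(I_j)}\qquad\text{and}\qquad2^{j/2}\,\cM g\,\|\wh{m_k}\,u_{k,l}\|_{L^2(I_j)},$$
and we sum them in $k$ by \eqref{lac}. Altogether
$$\|T^j\|_{L^p\times L^q\to L^r}\lesssim2^{j(n(\frac12-\frac1p)+\alpha+\eps)}C_j .$$

Apart from $\eps$, the exponent is $1/2$ if $p=q=2$. It is $n/r'$ if $q\ge p_0$ and, by symmetry, the same bound holds if $p\ge p_0$. Bilinear interpolation gives the exponent $n/r'$ whenever $2\le p,q<\infty$ and $1/r\le1/2+1/p_0$. If $n=2$, then $n/r'=1/2$ on the line $1/r=1/2+1/p_0$. Interpolation with $p=q=2$ then gives the exponent $1/2$ in the remaining triangle. Summing in $j$ proves the inequality.

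For the sharpness, let $r>1$ and $m(\lambda)=\varphi(\lambda)e^{2\pi iR\lambda}$. Then $\sup_k\|m_k\|_{L^2_s}\lesssim R^s$, while Lemma \ref{necessity} and Bernstein's inequality give $\|T_m\|\gtrsim R^{n/r'}$. So $s\ge n/r'$ is necessary. As observed in \cite{HM}, $s>1/2$ is necessary too, because $\|m\|_\infty\lesssim\|T_m\|$. \qed

\section{Proof of Theorem \ref{BR}}

Use a smooth cutoff to write $m=m^0+m^1$, where $m^0$ is smooth on $[0,\infty)$ and compactly supported, and $m^1$ is supported in $[1/2,1]$. The kernel of $T_{m^0}$ is a Schwartz function, so its maximal operator is at most $C\,\cM f\,\cM g$. It remains to test condition (c) of Theorem \ref{Compact} for $m^1$.

For large $t$ put $h_t(y)=t^\alpha(\log t)^\gamma m^1(1-y/t)$. Then
$$t^{1+\alpha}(\log t)^\gamma\,|\wh{m^1}(\pm t)|=\Big|\int_0^\infty h_t(y)e^{2\pi iy}\,dy\Big| .$$
As $t\to\infty$, the functions $h_t$ converge to $y^\alpha$ pointwise with all derivatives, and
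$$|h_t^{(\nu)}(y)|\le C_\nu\,y^{\alpha-\nu}(y^{1/2}+y^{-1/2}).$$
Split the integral smoothly at $y\approx1$ and integrate by parts repeatedly in the outer piece. By dominated convergence, the integral tends to the Fourier transform of $y_+^\alpha$ at $-1$. This has modulus $\Gamma(\alpha+1)(2\pi)^{-\alpha-1}\ne0$. So condition (c) reads
$$\sum_{j\ge1}2^{j(n-(1+\alpha)r')}j^{-\gamma r'}<\infty,$$
which is the condition in the theorem. \qed

\end{document}
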